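\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Increments and moments of $E_2(T)$]{Increments and moments of the error term of the fourth moment of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $E_2(T)$ be the error term in the fourth moment of $\zeta(1/2+it)$. We show that the absolute values of the increments of $E_2$ over any $R$ disjoint subintervals of $[0,T]$ add up to $O((RT)^{2/3}(\log T)^{10/3})$. The pointwise bound of Durkan, Paloj\"arvi and Trudgian is the case $R=1$, which we do not sharpen. We also prove that $\int_1^T E_2(t)^2t^{-2}\,dt\ll(\log T)^7$. This lowers the power of $\log T$ in their mean-square estimate from $8$ to $7$, and to $6$ on a logarithmic average. Their bound for every positive moment of $|E_2|$ is improved as well.
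\end{abstract}
\maketitle

\section{Introduction}
\noindent
Define $E_2(T)$ by
\begin{equation}\label{eq:def}
\int_0^T|\zeta(1/2+it)|^4\,dt=TP_4(\log T)+E_2(T),
\end{equation}
where $P_4$ is the usual polynomial of degree four, and put $E_2(0)=0$. Three kinds of upper bound for $E_2$ concern us.

The oldest are pointwise. Heath-Brown \cite{HB} obtained the exponent $7/8+\varepsilon$, and Ivi\'c and Motohashi \cite{IM95} reached
\begin{equation}\label{eq:point}
E_2(T)\ll T^{2/3}(\log T)^{C_1}.
\end{equation}
Next come mean-square estimates. Ivi\'c and Motohashi \cite{IM94} proved that
\begin{equation}\label{eq:square}
\int_0^TE_2(t)^2\,dt\ll T^2(\log T)^{C_2},
\end{equation}
and Ivi\'c \cite{Iv99} proved that this integral is $\gg T^2$. Motohashi's book \cite{Mot} has $C_1=8$ and $C_2=22$. The best values known to us, $C_1=10/3$ and $C_2=8$, are due to Durkan, Paloj\"arvi and Trudgian \cite[Theorems 1 and 2]{DPT}.

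Finally, there are bounds for many intervals at once. These go back to Iwaniec \cite{Iw}. Ivi\'c and Motohashi \cite{IM95} refined his result to
\begin{equation}\label{eq:many}
\sum_{n=1}^R\int_{t_n}^{t_n+\Delta}|\zeta(1/2+it)|^4\,dt
\ll R\Delta(\log T)^4+TR^{1/2}\Delta^{-1/2}(\log T)^{C_3},
\end{equation}
for some constant $C_3$, where the $t_n\in[T,2T]$ are $\Delta$-spaced and $\log T\ll\Delta\ll T/\log T$.

Our first theorem extends \eqref{eq:point}, with $C_1=10/3$, to any number of intervals of arbitrary lengths. It saves a factor $R^{1/3}$ over applying \eqref{eq:point} to each interval, and no logarithm is lost.

\begin{thm}\label{thm:incr}
Let $T\geq3$ and $0\leq t_1<t_1'\leq t_2<t_2'\leq\dots\leq t_R<t_R'\leq T$. Then, with an absolute implied constant,
\begin{equation*}
\sum_{n=1}^R|E_2(t_n')-E_2(t_n)|\ll(RT)^{2/3}(\log T)^{10/3}.
\end{equation*}
\end{thm}

\begin{thm}\label{thm:mean}
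For $T\geq3$ we have
\begin{equation*}
\int_1^T\frac{E_2(t)^2}{t^2}\,dt\ll(\log T)^7.
\end{equation*}
\end{thm}

By comparison, \cite[Theorem 2]{DPT} gives $(\log T)^9$ for this integral. Theorem \ref{thm:mean} shows that $C_2=7$ is admissible in \eqref{eq:square}. We obtain the following bounds for the other moments.

\begin{cor}\label{cor:moments}
Let $A>0$ be fixed. For $T\geq3$ we have
\begin{equation*}
\int_0^T|E_2(t)|^A\,dt\ll_A
\begin{cases}
T^{1+A/2}(\log T)^{7A/2}&\text{if }A\leq2,\\
T^{(2A+2)/3}(\log T)^{(10A-2)/3}&\text{if }A>2.
\end{cases}
\end{equation*}
\end{cor}

\begin{remark}
The corresponding exponents of $\log T$ in \cite{DPT} are $4A$ and $(10A+4)/3$. Theorem \ref{thm:mean} also shows that \eqref{eq:square} holds with $C_2=6$ on average over dyadic ranges. In particular, if $\psi(t)\to\infty$, then $|E_2(t)|\leq\psi(t)t^{1/2}(\log t)^3$ outside a set of logarithmic density zero.
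\end{remark}

\begin{remark}
Theorem \ref{thm:incr} gives \eqref{eq:many} with $C_3=3$, since
\begin{equation*}
(RT)^{2/3}(\log T)^{10/3}=\bigl(R\Delta(\log T)^4\bigr)^{1/3}\bigl(TR^{1/2}\Delta^{-1/2}(\log T)^3\bigr)^{2/3}.
\end{equation*}
We do not deduce bounds for higher moments of $\zeta(1/2+it)$. For those, de Faveri and Pandey \cite{FP} have now saved a power of $T$.
\end{remark}

The proofs use the spectral theory of $SL(2,\mathbb Z)$, in the notation of \cite{Mot}. The $j$th Hecke--Maass cusp form has Laplace eigenvalue $\kappa_j^2+1/4$, first Fourier coefficient $\rho_j(1)$ and Hecke series $H_j(s)$. Its harmonic weight is $\alpha_j=|\rho_j(1)|^2/\cosh(\pi\kappa_j)$. Let $\mu$ be the even measure on $\R$ with no mass at $0$ for which
\begin{equation*}
\mu([0,K])=\sum_{\kappa_j\leq K}\alpha_jH_j(1/2)^3+\frac2\pi\int_0^K\frac{|\zeta(1/2+ir)|^6}{|\zeta(1+2ir)|^2}\,dr.
\end{equation*}
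It is positive, because $H_j(1/2)\geq0$ by \cite{KS}. Near $r=0$ it has a density which is $O(r^2)$. Improving on Ivi\'c \cite{Iv02}, Qi \cite{Qi} proved that, for a cubic polynomial $P_3$ and all $K\geq1$,
\begin{equation}\label{eq:Qi}
\mu([0,K])=K^2P_3(\log K)+O_\varepsilon(K^{1+\varepsilon}).
\end{equation}

In \cite{DPT} the mean square of a spectral sum is estimated by splitting $H_j(1/2)^3$ into $H_j(1/2)\cdot H_j(1/2)^2$. This costs $(\log K)^7$ on the range $\kappa_j\asymp K$. We keep the cube intact, and bound $\mu$ in mean square on intervals as short as $1/\log K$ (Lemma \ref{lem:pairs}). The cost falls to $(\log K)^6$, and to $(\log K)^5$ on a logarithmic average. To prove Lemma \ref{lem:pairs} we read Motohashi's formula from the spectral side to the zeta side. This way of using the formula is not new: see \cite{MV,Nelson,Kwan}.

\section{Proof of Theorem \ref{thm:incr}}
Write $Z(t)=|\zeta(1/2+it)|^4$ and $\hat g(\xi)=\int_\R g(t)e^{-i\xi t}\,dt$. Let $g$ be even, with $\hat g\in C_c^\infty(\R)$. Then $g$ is entire and decays rapidly in horizontal strips, so Motohashi's formula \cite[Theorem 4.2]{Mot} applies to its real and imaginary parts. It states that
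\begin{equation}\label{eq:Mot}
\begin{split}
\int_\R(Z(t)-M(t))g(t)\,dt={}&c_0g(i/2)+c_1g'(i/2)\\
&+\int_0^\infty\Lambda(r)\,d\mu(r)+\sum_{k\geq1}h_k\Lambda\bigl(i(\tfrac12-2k)\bigr),
\end{split}
\end{equation}
where, with $s=1/2+ir$ and $c(r)=1+i/\sinh(\pi r)$,
\begin{equation*}
\Lambda(r)=\int_0^\infty\frac{\hat g(\log(1+1/y))}{\sqrt{y(1+y)}}\,
\Re\left[c(r)y^{-s}\frac{\Gamma(s)^2}{\Gamma(2s)}\,{}_2F_1(s,s;2s;-1/y)\right]dy.
\end{equation*}
Here $c_0$ and $c_1$ are absolute constants. The number $h_k$ is the harmonically weighted cubic moment of central values for holomorphic cusp forms of weight $4k$. We need only that $h_k\ll k^B$ for some absolute $B$. The function $M$ is even and continuous, and is a polynomial in the ratios $(\Gamma^{(a)}/\Gamma)(1/2\pm it)$. It produces the main term in \eqref{eq:def}: by Stirling's formula, $M(t)=(tP_4(\log t))'+O(t^{-1}(\log t)^4)$ for $t\geq2$. Hence
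\begin{equation}\label{eq:EM}
E_2(t)=\int_0^t(Z-M)+O\bigl((\log(t+2))^5\bigr).
\end{equation}

We begin by putting \eqref{eq:Mot} into a form that can be read in either direction. Set
\begin{equation*}
\gamma(z)=\frac{\Gamma(z+1/2)}{\Gamma(z+1)},\qquad d\nu(r)=\sqrt\pi\,\gamma(ir)c(r)\,d\mu(r),\qquad\xi(u)=2\log\coth(u/2).
\end{equation*}
The map $\xi$ is a decreasing bijection of $(0,\infty)$, with $\xi'(u)=-2/\sinh u$. For $\Re z\geq0$ we have $\gamma(z)\ll(1+|z|)^{-1/2}$.

\begin{Lem}\label{lem:Mot}
There is an absolute constant $C\geq3$ with the following property. Let $g$ be even, with $\hat g\in C_c^\infty(\R)$. Put $b(u)=(2\sinh u)^{-1/2}\hat g(\xi(u))$ for $u>0$, and $b(u)=0$ otherwise. Then
\begin{equation*}
\int_\R(Z-M)g=\int_\R\hat b(r)\,d\nu(r)+O\bigl(N_0^{1/3}N_1^{2/3}\bigr),
\end{equation*}
where $N_0=\int_0^\infty W|b|$, $N_1=\int_0^\infty W(|b|+|b'|)$ and $W(u)=e^{-u/2}(1+u^{-C})$.
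\end{Lem}

\begin{proof}
The function $b$ is Schwartz and vanishes near $0$. Substitute $y=\sinh^2(u/2)$ in $\Lambda(r)$. Then $\log(1+1/y)=\xi(u)$ and $dy/\sqrt{y(1+y)}=du$. The expression in square brackets becomes $2c(r)Q_{ir-1/2}(\cosh u)$, where $Q$ is the Legendre function of the second kind. Its expansion in powers of $e^{-2u}$ reads
\begin{equation}\label{eq:Q}
(2\sinh u)^{1/2}Q_{z-1/2}(\cosh u)=e^{-zu}(1-e^{-2u})^{1/2}\sum_{n\geq0}\gamma(n)\gamma(z+n)e^{-2nu}.
\end{equation}
We also have $\sum_{n\geq0}\gamma(n)e^{-2nu}=\sqrt\pi(1-e^{-2u})^{-1/2}$.

Let $r$ be real. From $\gamma(z+1)-\gamma(z)=-\gamma(z)/(2z+2)$ we get
\[
\gamma(ir+n)-\gamma(ir)\ll n(1+|r|)^{-3/2}.
\]
So at $z=ir$ the quantity \eqref{eq:Q} is $e^{-iru}(\sqrt\pi\gamma(ir)+\varrho(r,u))$, where
\[
|\varrho|+|\partial_u\varrho|\ll(1+|r|)^{-3/2}W(u).
\]
Changing the sign of $r$ conjugates $c(r)Q_{ir-1/2}(\cosh u)$. Therefore
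\begin{equation*}
\int_0^\infty\Lambda\,d\mu=\int_\R\hat b\,d\nu+\int_\R c(r)\int_0^\infty b(u)\varrho(r,u)e^{-iru}\,du\,d\mu(r).
\end{equation*}
Estimating trivially, or after one integration by parts, the inner integral is
\begin{equation*}
\ll(1+|r|)^{-3/2}\min\bigl(N_0,N_1/(1+|r|)\bigr)\leq(1+|r|)^{-13/6}N_0^{1/3}N_1^{2/3}.
\end{equation*}
By \eqref{eq:Qi}, and the behaviour of $\mu$ near $0$, this is integrable against $|c(r)|\,d\mu(r)$.

At $r=i(1/2-2k)$ we have $c(r)=2$ and $z=2k-1/2$, and \eqref{eq:Q} is $O(e^{-zu})$. Thus the sum over $k$ in \eqref{eq:Mot} is $O(N_0)$, provided that $C\geq B+1$. Finally,
\begin{equation*}
|g(i/2)|+|g'(i/2)|\ll\int_0^\infty|\hat g(\xi)|e^{\xi}\,d\xi\ll\int_0^\infty|b(u)|\frac{\coth^2(u/2)}{(\sinh u)^{1/2}}\,du\ll N_0.
\end{equation*}
Since $N_0\leq N_1$, the lemma follows.
\end{proof}

The next lemma allows us to perturb $b$.

\begin{Lem}\label{lem:perturb}
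Let $\phi$ be a Schwartz function, $K\geq1$ and $0<\varepsilon<1/2$. Then
\begin{equation*}
\int_\R|\hat\phi|\,d|\nu|\ll_\varepsilon K^{1+\varepsilon}\bigl\|(1+|u|)(\phi-K^{-2}\phi'')\bigr\|_2.
\end{equation*}
\end{Lem}

\begin{proof}
Put $\Phi(r)=(1+r^2/K^2)\hat\phi(r)$. By \eqref{eq:Qi} we have $|\nu|([n,n+1])\ll(1+|n|)^{1/2+\varepsilon}$. Hence the left-hand side is
\begin{equation*}
\ll\sum_{n\in\mathbb Z}\frac{(1+|n|)^{1/2+\varepsilon}}{1+n^2/K^2}\max_{[n,n+1]}|\Phi|\ll K^{1+\varepsilon}\bigl(\|\Phi\|_2+\|\Phi'\|_2\bigr),
\end{equation*}
by the inequalities of Cauchy and Sobolev. Now apply Plancherel's theorem.
\end{proof}

We come to the estimate that supplies the logarithmic savings.

\begin{Lem}\label{lem:pairs}
For $K\geq2$ and $0<\delta\leq1$,
\begin{equation*}
(\mu\times\mu)\bigl\{(r,r')\in[K/4,2K]^2:|r-r'|\leq\delta\bigr\}\ll(1+\delta\log K)K^3(\log K)^5.
\end{equation*}
\end{Lem}

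\begin{proof}
We may assume that $K$ is large. It is enough to treat $\delta=1/\log K$. For larger $\delta$ one divides $[K/4,2K]$ into intervals of length at most $1/\log K$ and uses $2xy\leq x^2+y^2$.

Fix a nonnegative $h\in C_c^\infty((1/8,4))$ equal to $1$ on $[1/4,2]$, and put
\begin{equation*}
w(r)=h(r/K)r^{-1/2},\qquad S(u)=\int_0^\infty w(r)e^{-iru}\,d\mu(r),\qquad L=\tfrac1{10}\log K.
\end{equation*}
We shall prove that
\begin{equation}\label{eq:SL2}
\int_{-L}^L|S(u)|^2\,du\ll K^2(\log K)^6.
\end{equation}
This suffices. Indeed,
\begin{equation*}
\int_{-L}^L\Bigl(1-\frac{|u|}L\Bigr)|S(u)|^2\,du=L\iint w(r)w(r')\left(\frac{\sin(L(r-r')/2)}{L(r-r')/2}\right)^2d\mu(r)\,d\mu(r'),
\end{equation*}
and, as $\mu$ is positive, this is $\gg L/K$ times the quantity to be estimated.

Let $\eta=1/(3C)$ and $U=K^{-\eta}$. First consider $|u|\leq U$. By \eqref{eq:Qi},
\[
\mu([0,r])=r^2P_3(\log r)+\mathcal R(r),\qquad\mathcal R(r)\ll r^{1+\eta/2}.
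\]
By Plancherel's theorem, the part of $S$ coming from the main term has square integral $\ll K^2(\log K)^6$. After an integration by parts, the other part is $iu\,\widehat{\mathcal Rw}(u)-\widehat{\mathcal Rw'}(u)$. Its square integral over $[-U,U]$ is $\ll(U^2+K^{-2})K^{2+\eta}\ll K^2$.

Since $S(-u)=\overline{S(u)}$, it remains to consider $[U,L]$. By duality it is enough to show that $\int aS\ll K$ whenever $a$ is supported on $[U,L]$ and $\|a\|_2=1$. Define $b_1$ by $\hat b_1(r)=h(r/K)\hat a(r)$, so that $\|b_1\|_2\ll1$ and $\|b_1'\|_2\ll K$. For $r\geq1$ we have $\gamma(ir)c(r)=e^{-i\pi/4}r^{-1/2}+O(r^{-3/2})$. Hence, by \eqref{eq:Qi},
\begin{equation}\label{eq:dual}
\sqrt\pi e^{-i\pi/4}\int aS=\int_\R\hat b_1\,d\nu+O\bigl(K^{1/2}(\log K)^4\bigr).
\end{equation}

Choose a smooth $\omega$ supported on $[U/4,L+2]$ and equal to $1$ on $[U/2,L+1]$, with $\omega^{(j)}\ll_jU^{-j}$. Put $b=\omega b_1$. Then $\|b\|_2\ll1$ and $\|b'\|_2\ll K$. The function $b_1$ is the convolution of $a$ with a kernel whose $j$th derivative is $\ll_{j,N}K^{j+1}(1+K|u|)^{-N}$, and $KU\geq K^{1/2}$. It follows that $\|(1+|u|)(b_1-b)^{(j)}\|_2\ll K^{-10}$ for $j\leq2$. By Lemma \ref{lem:perturb} we may replace $b_1$ by $b$ in \eqref{eq:dual}.

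Let $g$ be the even function with $\hat g(\xi(u))=(2\sinh u)^{1/2}b(u)$. In Lemma \ref{lem:Mot} we have $N_0\ll U^{-C}$ and $N_1\ll U^{-C}K$, so the error term there is $O(U^{-C}K^{2/3})=O(K)$. We are left with $\int(Z-M)g$. Plancherel's theorem and the change of variables $\xi=\xi(u)$ give
\begin{equation*}
\int|g|^2\ll\|b\|_2^2\ll1,\qquad\int t^2|g(t)|^2\,dt\ll\int(|b|^2+|b'|^2)\cosh^2u\,du\ll X^2,
\end{equation*}
where $X=Ke^L=K^{11/10}$. The fourth moment and the Weyl bound $Z(t)\ll(1+|t|)^{2/3+\varepsilon}$ give $\int_0^xZ^2\ll x^{5/3+\varepsilon}$ for $x\geq1$. Therefore
\begin{equation*}
\left|\int(Z-M)g\right|^2\leq\int\frac{(Z-M)^2}{1+t^2/X^2}\,dt\int(1+t^2/X^2)|g|^2\,dt\ll X^{5/3+\varepsilon}\ll K^2.
\end{equation*}
This proves \eqref{eq:SL2}.
\end{proof}

We now turn to $E_2$, and work with $F(v)=E_2(e^v)$. Fix an even nonnegative $\chi\in C_c^\infty((-1/2,1/2))$ of integral $1$. For $K\geq1$ put $\chi_K(v)=K\chi(Kv)$ and $F_K=F*\chi_K$. Define
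\begin{gather*}
d\lambda(r)=\tfrac12\,4^{-ir}\,\Gamma(-\tfrac12+ir)\sin\bigl(\tfrac\pi2(-\tfrac12+ir)\bigr)\,d\nu(r),\\
S_K(v)=\int_\R\hat\chi\Bigl(\frac{r+i/2}K\Bigr)e^{-irv}\,d\lambda(r).
\end{gather*}
The measure $|\lambda|$ is finite on $[-1,1]$, and $d|\lambda|(r)\ll|r|^{-3/2}\,d\mu(r)$ for $|r|\geq1$. The factor involving $\hat\chi$ is $\ll_N(1+|r|/K)^{-N}$. The next lemma is a variant of the explicit formula in \cite{IM95}. We prove it because we need a compactly supported kernel and a small remainder.

\begin{Lem}\label{lem:explicit}
If $v\geq1$ and $1\leq K\leq e^{11v/20}$, then $F_K(v)=e^{v/2}S_K(v)+O(e^{9v/20})$.
\end{Lem}

\begin{proof}
Put $t=e^v$ and $\Delta=t/K\geq t^{9/20}$. For $y>0$ let $f(y)=y^{-1}\chi_K(\log(y/t))$. Then $f$ is supported on $[t/2,2t]$ and $\|f^{(N)}\|_1\ll_N\Delta^{-N}$. Let $g(y)=\int_{|y|}^\infty f$. By \eqref{eq:EM},
\begin{equation*}
2F_K(v)=\int_\R(Z-M)g+O(v^5).
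\end{equation*}
We have $\hat g(\xi)=2\xi^{-1}\int f(y)\sin(y\xi)\,dy$. Integration by parts gives, for $\xi\geq0$,
\begin{equation}\label{eq:ghat}
\hat g^{(j)}(\xi)\ll_{j,N}t^{j+1}(1+t\xi)^{-1}(1+\Delta\xi)^{-N}.
\end{equation}

Fix an even $\omega\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and define $g_1$ by $\hat g_1=\omega\hat g$. By \eqref{eq:ghat} we have $g(y)-g_1(y)\ll(1+y^2)^{-1}$. So replacing $g$ by $g_1$ costs $O(1)$.

We apply Lemma \ref{lem:Mot} to $g_1$. Write $x=4e^{-u}$, so that $\partial_u=-x\partial_x$ and $\xi=\xi(u)=4\artanh(x/4)$. We compare
\begin{equation*}
b(u)=\tfrac12x^{1/2}(1-x^2/16)^{-1/2}\hat g_1(\xi)\qquad\text{with}\qquad b_0(u)=\tfrac12x^{1/2}\hat g(x),
\end{equation*}
the latter being defined for all real $u$. On the support of $b$ we have $x\leq\xi\leq2$. Hence, for $j\leq2$,
\begin{equation}\label{eq:bb}
|b^{(j)}(u)|+|b_0^{(j)}(u)|\ll_Ntx^{1/2}(1+tx)^{j-1}(1+\Delta x)^{-N}.
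\end{equation}
This gives $N_0\ll\log t$ and $N_1\ll K$. The error in Lemma \ref{lem:Mot} is therefore $O(t^{9/20})$.

Let $\phi=b-b_0$. For $x\leq1/2$ we have $\omega(\xi)=1$, and
\begin{equation*}
\frac{2\phi(u)}{x^{1/2}}=\bigl((1-x^2/16)^{-1/2}-1\bigr)\hat g(\xi)+(\xi-x)\int_0^1\hat g'\bigl(x+y(\xi-x)\bigr)\,dy.
\end{equation*}
In this range $\xi-x$ is $x^3$ times a smooth positive function. Thus \eqref{eq:ghat} gives
\begin{equation*}
\phi^{(j)}(u)\ll_Ntx^{5/2}(1+tx)^j(1+\Delta x)^{-N}\qquad(j\leq2).
\end{equation*}
For $x>1/2$ the same bound follows from \eqref{eq:bb}. As $1+tx\leq K(1+\Delta x)$, Lemma \ref{lem:perturb} yields
\begin{equation*}
\int\hat\phi\,d\nu\ll K^{1+\varepsilon}t\Delta^{-5/2}\log t=K^{7/2+\varepsilon}t^{-3/2}\log t\ll t^{9/20}.
\end{equation*}

Finally, $\int_0^\infty x^{z-1}\sin x\,dx=\Gamma(z)\sin(\pi z/2)$ converges absolutely for $\Re z=-1/2$. Consequently
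\begin{equation*}
\hat b_0(r)=4^{-ir}\,\Gamma(-\tfrac12+ir)\sin\bigl(\tfrac\pi2(-\tfrac12+ir)\bigr)\int f(y)y^{1/2-ir}\,dy.
\end{equation*}
The last integral equals $t^{1/2-ir}\hat\chi((r+i/2)/K)$, so $\int\hat b_0\,d\nu=2t^{1/2}S_K(v)$.
\end{proof}

From now on $Y$ runs over $2,4,8,\dots$, and $\mathcal D_Y=\{r:Y/2\leq1+|r|<Y\}$. The following mean value estimate is in the spirit of Gallagher's lemma \cite{Gal}.

\begin{Lem}\label{lem:mean}
Let $m$ be a bounded measurable function of rapid decay, and put $m_Y=\sup_{\mathcal D_Y}|m|$. For any interval $I$ of length $L\geq1$,
\begin{equation*}
\int_I\left|\int_\R m(r)e^{-irv}\,d\lambda(r)\right|^2dv\ll\sum_Ym_Y^2(L+\log Y)(\log Y)^5.
\end{equation*}
\end{Lem}

\begin{proof}
Majorise the indicator function of $I$ by a Fej\'er kernel whose Fourier transform is $O(L)$ and is supported on $[-1/L,1/L]$. Using $2|m(r)m(r')|\leq|m(r)|^2+|m(r')|^2$, we find that the left-hand side is
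\begin{equation*}
\ll L\iint_{|r-r'|\leq1/L}|m(r)|^2\,d|\lambda|(r)\,d|\lambda|(r').
\end{equation*}
If $r\in\mathcal D_Y$ and $Y\geq8$, then $r$ and $r'$ have the same sign, and $|r|,|r'|\in[Y/4,2Y]$. By Lemma \ref{lem:pairs} these $r$ contribute $\ll Lm_Y^2(1+L^{-1}\log Y)(\log Y)^5$. For $Y\leq4$ the contribution is $O(Lm_Y^2)$.
\end{proof}

Let $S_{K,Y}$ be the part of $S_K$ with $r\in\mathcal D_Y$. If $I$ has length $3$, then Lemma \ref{lem:mean} and \eqref{eq:Qi} give
\begin{equation}\label{eq:blocks}
\|S_{K,Y}\|_{L^2(I)}+Y^{-1}\|S_{K,Y}'\|_{L^2(I)}+Y^{-1/2}\|S_{K,Y}\|_\infty\ll\frac{(\log Y)^3}{1+Y/K}.
\end{equation}
As in \cite{IM95,DPT}, we remove the smoothing by using $Z\geq0$. This gives
\begin{equation}\label{eq:mono}
F'(v')\geq-O(e^vv^4)\qquad(v\geq1,\ |v'-v|\leq2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:incr}]
Cut the intervals at the points $2^{-l}T$. Each dyadic block then contains at most $R$ pieces, and $E_2$ has bounded variation on any fixed initial segment. It is therefore enough to treat intervals in $[T,2T]$, with $T$ large. The total variation of $E_2$ there is $O(T(\log T)^4)$, so we may also assume that $R\leq T^{51/100}$. Put
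\begin{equation*}
K=(RT)^{1/3}(\log T)^{2/3},\qquad I=[\log T-1,\log T+2].
\end{equation*}
Then Lemma \ref{lem:explicit} applies throughout $I$.

Let $\mathcal A$ be the union of those intervals $[\log t_n,\log t_n']$ on which the increment of $F$ is nonnegative, and let $\mathcal B$ be the union of the others. Let $\mathcal A^+$ be the $1/K$-neighbourhood of $\mathcal A$. Form $\mathcal B^-$ by removing a length $1/K$ from both ends of each interval in $\mathcal B$, discarding those that are too short. Both $\mathcal A^+$ and $\mathcal B^-$ are unions of at most $R$ disjoint subintervals of $I$. The functions
\[
\boldsymbol1_{\mathcal A^+}*\chi_K-\boldsymbol1_{\mathcal A}\qquad\text{and}\qquad\boldsymbol1_{\mathcal B}-\boldsymbol1_{\mathcal B^-}*\chi_K
\]
are nonnegative and have integrals at most $2R/K$. So, by \eqref{eq:mono}, the sum in the theorem is
\begin{equation}\label{eq:AB}
\int_{\mathcal A}F'-\int_{\mathcal B}F'\leq\int_{\mathcal A^+}F_K'-\int_{\mathcal B^-}F_K'+O\bigl(RTK^{-1}(\log T)^4\bigr).
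\end{equation}

Each integral on the right is a sum of at most $R$ increments of $F_K$. By Lemma \ref{lem:explicit} we may replace $F_K$ by $\sum_YG_Y$, where $G_Y(v)=e^{v/2}S_{K,Y}(v)$, with a total error $O(RT^{9/20})$.

For real $x$ and $y$ we have $(x-y)^2\leq2\bigl|x|x|-y|y|\bigr|$. Applying this to real and imaginary parts gives $|G_Y(q)-G_Y(p)|^2\leq4\int_p^q|G_YG_Y'|$. By Cauchy's inequality and \eqref{eq:blocks}, the absolute values of the increments of $G_Y$ over $R$ disjoint subintervals of $I$ add up to
\begin{equation*}
\ll\Bigl(R\int_I|G_YG_Y'|\Bigr)^{1/2}\ll\frac{(RTY)^{1/2}(\log Y)^3}{1+Y/K}.
\end{equation*}
Summing over $Y$, we find that \eqref{eq:AB} is
\begin{equation*}
\ll(RTK)^{1/2}(\log T)^3+RTK^{-1}(\log T)^4+RT^{9/20}.
\end{equation*}
The first two terms equal $(RT)^{2/3}(\log T)^{10/3}$. The third is smaller, since $R\leq T^{51/100}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:mean} and Corollary \ref{cor:moments}}
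By \eqref{eq:mono}, we have
\[
F_K(v-1/K)-O(e^vv^4/K)\leq F(v)\leq F_K(v+1/K)+O(e^vv^4/K).
\]
Lemma \ref{lem:explicit} then shows that
\begin{equation}\label{eq:sandwich}
|F(v)|\ll e^{v/2}\sum_\pm|S_K(v\pm1/K)|+e^vv^4K^{-1}+e^{9v/20},
\end{equation}
provided that $v\geq2$ and $1\leq K\leq e^{11(v-1)/20}$.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $T$ be large and put $K=T^{53/100}$. Then \eqref{eq:sandwich} holds whenever $T^{99/100}\leq e^v\leq T$, and its last two terms are $O(e^{v/2})$. Lemma \ref{lem:mean}, with $L=\log T+1$, gives
\begin{align*}
\int_{T^{99/100}}^T\frac{E_2(t)^2}{t^2}\,dt
&\ll\log T+\int_0^{\log T+1}|S_K(v)|^2\,dv\\
&\ll\log T+\sum_Y\frac{(\log T+\log Y)(\log Y)^5}{(1+Y/K)^2}\ll(\log T)^7.
\end{align*}
Replace $T$ by $T^{(99/100)^l}$ for $l=0,1,2,\dots$, until it is bounded. The resulting bounds form a geometric series, and the theorem follows.
\end{proof}

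\begin{proof}[Proof of Corollary \ref{cor:moments}]
For $A=2$, multiply the estimate in Theorem \ref{thm:mean} by $T^2$. The case $A<2$ follows by H\"older's inequality.

Let $A>2$. It is enough to bound the integral over $[T,2T]$ for large $T$. Fix $p$ with $2<p<2(A+1)/3$, and let $I=[\log T-1,\log T+2]$. Interpolating between the $L^2$ and $L^\infty$ bounds in \eqref{eq:blocks} gives, for $K\geq2$,
\begin{equation}\label{eq:Lp}
\|S_K\|_{L^p(I)}\ll\sum_Y\frac{Y^{1/2-1/p}(\log Y)^3}{1+Y/K}\ll_pK^{1/2-1/p}(\log K)^3.
\end{equation}

By Theorem \ref{thm:incr} with $R=1$, we have $|E_2(t)|\leq V_0$ on $[T,2T]$, for some $V_0\asymp T^{2/3}(\log T)^{10/3}$. Given $T^{1/2}\leq V\leq V_0$, take $K=DT(\log T)^4/V$, where $D$ is a large constant. If $|E_2(t)|>V$, then \eqref{eq:sandwich} forces $|S_K(\log t\pm1/K)|\gg VT^{-1/2}$ for one of the signs. By \eqref{eq:Lp}, the set of such $t\in[T,2T]$ has measure
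\begin{equation*}
\ll T\Bigl(\frac{T^{1/2}}V\Bigr)^pK^{p/2-1}(\log T)^{3p}\ll\frac V{(\log T)^4}\Bigl(\frac{V_0}V\Bigr)^{3p/2}.
\end{equation*}
Since $3p/2<A+1$, we obtain
\begin{equation*}
\int_T^{2T}|E_2(t)|^A\,dt\ll T^{1+A/2}+\int_0^{V_0}\frac{V^A}{(\log T)^4}\Bigl(\frac{V_0}V\Bigr)^{3p/2}dV\ll\frac{V_0^{A+1}}{(\log T)^4}.
\end{equation*}
This is the stated bound.
\end{proof}

\section{Discussion and open problems}
One expects that $E_2(T)\ll T^{1/2+\varepsilon}$, and that \eqref{eq:square} holds with $C_2=0$. Our results fall well short of both statements. In particular, we have not been able to lower either exponent in the case $R=1$ of Theorem \ref{thm:incr}.

The obstacle can be stated exactly. By Lemma \ref{lem:explicit} and \eqref{eq:sandwich}, the estimate $E_2(T)=o(T^{2/3}(\log T)^{10/3})$ holds if and only if
\begin{equation*}
S_K(\log T)=o\bigl(K^{1/2}(\log K)^3\bigr)\qquad\text{uniformly for }K\asymp T^{1/3}(\log T)^{2/3},
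\end{equation*}
whatever constants are implied by $\asymp$. The triangle inequality and \eqref{eq:Qi} give this with $O$ in place of $o$. So any pointwise improvement requires cancellation in the spectral sum itself. By \eqref{eq:mono}, if $|E_2(T)|=V$, then $|E_2|\geq V/2$ on an interval of length $\gg\min(T,V/(\log T)^4)$. Hence lowering the exponent of $\log T$ in Corollary \ref{cor:moments}, for even one $A>2$, would require the same cancellation.

Lemma \ref{lem:pairs} is best possible for $1/\log K\leq\delta\leq1$, as \eqref{eq:Qi} and Cauchy's inequality show. A version with the bound $o(K^3(\log K)^5)$ for windows of length $o(1/\log K)$ would improve Theorem \ref{thm:mean}. We do not know how to prove one.

\end{document}
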